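\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[Amitsur--Levitzki theorems in odd characteristic]{Amitsur--Levitzki theorems for matrix and queer superalgebras in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrix and queer superalgebras have as Grassmann envelopes the verbally prime algebras $M_{a,b}$ and $M_n(E)$. We determine asymptotically the least degree of a polynomial identity of each of these algebras in every characteristic $p>2$. For $M_n(E)$ it is $pn$, up to a bounded error. For $M_{a,b}$ with $a\ge b$ it is $2a+2(p-1)b$, up to an error sublinear in $b$, and this value is exact outside a strip of sublinear width along $a=b$. In characteristic $3$ we find the exact degree in all cases. The proofs use modular Schur--Sergeev duality and odd reflections.
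\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and let $E=E_0\oplus E_1$ be the unital Grassmann algebra over $F$ on countably many generators. Write $M_{a,b}$ for the subalgebra of $M_{a+b}(E)$ consisting of the matrices whose diagonal blocks, of sizes $a$ and $b$, have entries in $E_0$ and whose other two blocks have entries in $E_1$. The algebras $M_{a,b}$ and $M_n(E)$ are the Grassmann envelopes of the matrix superalgebra $\End(F^{a|b})$ and of the queer superalgebra $Q_n$. By Kemer's theorem \cite{K1}, in characteristic $0$ they account for all the nontrivial verbally prime varieties of associative algebras.

Both superalgebras come with a duality on the tensor space $V^{\otimes r}$ \cite{Se}. On one side stands a Schur superalgebra, for which Du and Wan \cite{DW} gave a presentation in type $Q$. On the other side stands the symmetric group $\fS_r$ or the Sergeev superalgebra. The relations on this second side are trace identities \cite{Be,Ra}, and those supported on $r$-cycles are the ordinary polynomial identities. This paper asks in which degree the first such relation appears.

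For an algebra $A$, let $d(A)$ be the least degree of a nonzero polynomial identity of $A$. The theorem of Amitsur and Levitzki \cite{AL} says that $d(M_n(F))=2n$, attained by the standard polynomial
$$s_m=\sum_{\pi\in\fS_m}\sgn(\pi)\,x_{\pi(1)}\cdots x_{\pi(m)}$$
with $m=2n$. Much less is known for the other verbally prime algebras. In characteristic $0$ one has $d(E)=3$, $d(M_{1,1})=5$ \cite{Po} and $d(M_2(E))=8$ \cite{Vi}. Samoilov \cite{Sa} constructed identities of $M_{a,b}$ of degree $2(ab+a+b)-\min(a,b)$ and conjectured that this is least. Trace identities give the lower bound $ab+a+b$, about half of this value. Standard identities of matrices over finitely generated Grassmann algebras are studied in \cite{Fr,BM}. In characteristic $p$, Kemer \cite{K2} proved that every PI algebra satisfies the multilinear identities of some matrix algebra. We know of no earlier determination of $d(M_{a,b})$ or $d(M_n(E))$ in that case, even asymptotically.

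Our main result closes the corresponding gap of a factor of two in every odd characteristic. As $M_{a,b}\cong M_{b,a}$, we may take $a\ge b$.

\begin{thm}\label{A}
Let $\operatorname{char}F=p>2$. Put $\theta=\log_2\frac{2p}{p+1}<1$ and $C=144p^4$. Then the following hold for $a\ge b\ge1$.
\begin{enumerate}
\item $2a+2(p-1)b-Cb^\theta\le d(M_{a,b})\le 2a+2(p-1)b$.
\item If $a-b\ge Cb^\theta$, then $d(M_{a,b})=2a+2(p-1)b$, and the standard identity of this degree is an identity of least degree.
\item If $a=b$, then the upper bound in $(1)$ is not attained.
\end{enumerate}
\end{thm}

Thus the Amitsur--Levitzki theorem holds for $M_{a,b}$, with $a+(p-1)b$ in place of the matrix size, for all pairs $(a,b)$ outside a set of density zero. In the queer case the answer takes a different form.

\begin{thm}\label{B}
Let $\operatorname{char}F=p>2$. For all $n\ge1$,
$$pn-\tfrac12p(p-3)-1\le d(M_n(E))\le pn.$$
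\end{thm}

\begin{thm}\label{C}
Let $\operatorname{char}F=3$. Then $d(M_n(E))=3n$ for $n\ge1$, and $d(M_{a,b})=2a+4b-\delta_{ab}$ for $a\ge b\ge1$.
\end{thm}

The upper bounds follow by the trace methods of Razmyslov \cite{Ra}, Rosset \cite{Ro} and Kemer \cite{K2}. The point of the paper is the lower bounds, which concern arbitrary identities. For $M_{b,b}$ they cannot be read off from the tensor space, because $\fS_r$ already fails to act faithfully when $r=pb+1$. We recover the missing factor of two as follows. Suppose that $d(M_{k,k})$ falls well short of $2pk$. Odd reflections then show that $M_{x,y}$ has no identity of smaller degree either, for a certain unbalanced pair with $x+y$ well below $2k$. Here it is essential that $p$ is odd. Joining $M_{x,y}$ to its mirror image $M_{y,x}$ restores the balance and reduces the relative shortfall, and this step can be repeated.

We do not settle Samoilov's conjecture in characteristic $0$. For $p\ge5$ we also leave open the exact degree for $M_n(E)$, and for $M_{a,b}$ inside the strip $a-b<Cb^\theta$.

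The paper is arranged as follows. In \S2 we translate identities into operators on the tensor space, and in \S3 we obtain the upper bounds. Two substitution arguments are given in \S4. The weights of irreducible polynomial $GL(n|n)$-supermodules are studied in \S5. The algebras $M_{a,b}$ are treated in \S6, and the algebras $M_n(E)$ in the last section.

{\it From now on $\operatorname{char}F=p>2$ and $q=(p+1)/2$. By linearization, $d(A)$ is always attained by a multilinear polynomial. For our algebras the multilinear identities are the solutions of linear equations with integer coefficients, so we may assume that $F$ is algebraically closed. We write $d(a,b)=d(M_{a,b})$.}

\section{Polynomial identities and the tensor space}

For a superalgebra $B$, let $\G(B)$ be the even part of the graded tensor product $B\otimes E$. Multiplying $B_1\otimes E_1$ by $\sqrt{-1}$ identifies it with the usual Grassmann envelope, formed without signs. Hence
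$$\G(\End(F^{a|b}))\cong M_{a,b},\qquad \G(Q_n)\cong M_n(E),$$
where $Q_n\subset\End(F^{n|n})$ consists of the matrices $\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$.

Let $V=F^{a|b}$. The group $\fS_r$ acts on $V^{\otimes r}$ by signed place permutations. Denote by $I_r(a,b)\subset F\fS_r$ the annihilator of $V^{\otimes r}$. For $\sigma\in\fS_r$ and $X_1,\dots,X_r\in\G(\End V)$, there is the well-known formula (see \cite{Be,Ra})
\begin{equation}\label{cycles}
\str\big(\sigma\circ(X_1\otimes\cdots\otimes X_r)\big)=\prod\str(X_{i_1}\cdots X_{i_k}),
\end{equation}
where the product runs over the cycles $(i_1\,\cdots\,i_k)$ of $\sigma^{-1}$. The form $\langle z,z'\rangle=\str(zz')$ on $\End(V^{\otimes r})=\End(V)^{\otimes r}$ is nondegenerate. So an element of $F\fS_r$ lies in $I_r(a,b)$ if and only if the trace polynomial attached to it by \eqref{cycles} vanishes on $\G(\End V)$.

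Given a multilinear polynomial $f=\sum_{\pi\in\fS_m}\zeta_\pi x_{\pi(1)}\cdots x_{\pi(m)}$, put $r=m+1$ and
$$\hat f=\sum_\pi\zeta_\pi\,\big(\pi(1)\,\cdots\,\pi(m)\ r\big)^{-1}\in F\fS_r.$$

\begin{lem}\label{dict}
Let $B$ be a subsuperalgebra of $\End V$. Then $f$ is an identity of $\G(B)$ if and only if $\langle\hat f,B^{\otimes m}\otimes\End V\rangle=0$. In particular, $f$ is an identity of $M_{a,b}$ if and only if $\hat f\in I_r(a,b)$.
\end{lem}

\begin{proof}
Take $X_i=y_i\otimes\xi_i$, where $y_i$ is homogeneous and $\xi_i$ is a Grassmann monomial of the same parity. By \eqref{cycles},
$$\str\big(f(X_1,\dots,X_m)X_r\big)=\pm\langle\hat f,y_1\otimes\cdots\otimes y_r\rangle\,\xi_1\cdots\xi_r.$$
The $\xi_i$ can be chosen with nonzero product, and the form $\str(XY)$ is nondegenerate on $\G(\End V)$. The lemma follows by multilinearity.
\end{proof}

Changing the parity of $V$ twists $V^{\otimes r}$ by the sign character. Therefore the automorphism $\sigma\mapsto\sgn(\sigma)\sigma$ of $F\fS_r$ interchanges $I_r(a,b)$ and $I_r(b,a)$.

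\section{Identities of small degree}

Let $\mathrm{Alt}_r=\sum_{\sigma\in\fS_r}\sgn(\sigma)\sigma$. By De Concini and Procesi \cite[Theorem 4.2]{DP}, over any field the ideal $I_r(h,0)$ is zero for $r\le h$ and is generated by $\mathrm{Alt}_{h+1}$ for $r>h$.

\begin{lem}\label{incl}
If $h=a+(p-1)b$, then $I_r(h,0)\subseteq I_r(a,b)$ for all $r$.
\end{lem}

\begin{proof}
In a tensor product of $h+1$ basis vectors of $F^{a|b}$, either some even vector occurs twice or some odd vector occurs $p$ times. In the first case $\mathrm{Alt}_{h+1}$ kills the tensor by antisymmetry. In the second case the result is a multiple of $p!$.
\end{proof}

\begin{prop}\label{upper}
The following hold.
\begin{enumerate}
\item $M_{a,b}$ satisfies the standard identity of degree $2a+2(p-1)b$.
\item $d(b,b)\le2pb-1$ for $b\ge1$.
\item $M_n(E)$ satisfies the identity $\sum_{\pi\in\fS_{pn}}x_{\pi(1)}\cdots x_{\pi(pn)}$.
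\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from the Amitsur--Levitzki theorem for $M_h(F)$ together with Lemmas \ref{dict} and \ref{incl}.

For (2), let $h=pb$. We first work over $\mathbb Q$, following \cite{Ro}. Take matrices $x_1,\dots,x_{2h-2},z\in M_h(\mathbb Q)$ and Grassmann generators $\xi_i$, and put $Y=(\sum_ix_i\xi_i)^2$. The entries of $Y$ commute, and $\tr Y^j=0$ for $j\ge1$. Let $\varepsilon^2=0$. By Newton's formulas, the $k$th elementary symmetric function of $Y+\varepsilon z$ is $(-1)^{k-1}\varepsilon\tr(zY^{k-1})$. So the Cayley--Hamilton theorem gives
$$\sum_{i+j=h-1}Y^izY^j=\sum_{i+j=h-1}\tr(zY^i)\,Y^j.$$
Compare the coefficients of $\xi_1\cdots\xi_{2h-2}$. On the left we get a multilinear polynomial $g$ of degree $2h-1$ whose nonzero coefficients are $\pm1$. Multiplying by one more matrix and taking traces, we find that $\hat g-u$ annihilates $(\mathbb Z^h)^{\otimes 2h}$, where $u$ is an integral combination of permutations with exactly two cycles.

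Reduce modulo $p$. By Lemma \ref{incl}, $\hat g-u\in I_{2h}(b,b)$. This ideal is stable under the sign automorphism, so it also contains $\hat g+u$, and hence $\hat g$. By Lemma \ref{dict}, $g$ is an identity of $M_{b,b}$.

For (3), let $r=pn+1$. Lemma \ref{incl} and the sign automorphism give $\sum_{\sigma\in\fS_r}\sigma\in I_r(n,n)$. Evaluate the corresponding trace polynomial at $X_1,\dots,X_{r-1}\in\G(Q_n)$ and an arbitrary $X_r$. The supertrace vanishes on $\G(Q_n)$, so only the $r$-cycles contribute. As $X_r$ is arbitrary, the stated polynomial vanishes at $X_1,\dots,X_{r-1}$.
\end{proof}

\section{Two substitution arguments}

We begin with a block form of the classical staircase argument. A nonzero constant is regarded as a multilinear polynomial of degree $0$.

\begin{lem}\label{add}
We have
\begin{align*}
d(a+a',b+b')&\ge d(a,b)+d(a',b'),\\
d(M_{n+n'}(E))&\ge d(M_n(E))+d(M_{n'}(E)).
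\end{align*}
Moreover, if $s_m$ is not an identity of $M_{a,b}$ and $s_{m'}$ is not an identity of $M_{a',b'}$, then $s_{m+m'+1}$ is not an identity of $M_{a+a',b+b'}$.
\end{lem}

\begin{proof}
Regard the two smaller algebras $A$ and $A'$ as diagonal blocks of the larger one. Let $f\ne0$ be multilinear of positive degree less than $d(A)+d(A')$. Write this degree as $m+m'+1$, with $0\le m<d(A)$ and $0\le m'<d(A')$. We may assume that $x_1x_2\cdots x_{m+m'+1}$ occurs in $f$.

Let $\sum_ig_i\,x_{m+1}\,h_i$ be the part of $f$ in which exactly the variables $x_1,\dots,x_m$ stand to the left of $x_{m+1}$. Then $\sum_ig_i\otimes h_i\ne0$. Evaluation is injective on multilinear polynomials of degree $m$ in $A$, and on those of degree $m'$ in $A'$. So there are substitutions in $A$ and in $A'$, involving disjoint sets of Grassmann generators, for which $\sum_ig_i\otimes h_i$ has nonzero value in $A\otimes_FA'$.

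Substitute for $x_{m+1}$ an off-diagonal matrix unit joining the two blocks, multiplied by a new Grassmann generator if its parity requires this. All other monomials of $f$ then vanish. For a suitable matrix unit, the value of $\sum_ig_ix_{m+1}h_i$ is nonzero. This proves the inequalities. For $f=s_{m+m'+1}$ we have $\sum_ig_i\otimes h_i=s_m\otimes s_{m'}$, and the same argument gives the last assertion.
\end{proof}

Put
$$\tau(a,b)=2\max(a,b)+2(p-1)\min(a,b).$$

\begin{lem}\label{std}
If $m<\tau(a,b)$, then $s_m$ is not an identity of $M_{a,b}$.
\end{lem}

\begin{proof}
Evaluate $s_{2p-1}$ in $M_{1,1}$ at $e_{11}$ and at the elements $\xi_ie_{12},\eta_ie_{21}$ for $1\le i<p$, where the $\xi_i,\eta_i$ are distinct generators. A product contributes to the $(2,2)$ entry precisely when the $e_{21}$'s and $e_{12}$'s alternate, beginning with $e_{21}$, and $e_{11}$ directly follows one of the $p-1$ factors $e_{21}$. Permuting the $\xi_i$, or the $\eta_i$, produces two signs which cancel. Moving $e_{11}$ to another admissible place is an even permutation. Hence the entry is
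$$\pm(p-1)\big((p-1)!\big)^2\eta_1\xi_1\cdots\eta_{p-1}\xi_{p-1}\ne0.$$
Also, $s_1$ is not an identity of $M_{1,0}$. For $a\ge b$, apply Lemma \ref{add} to $b$ copies of $M_{1,1}$ and $a-b$ copies of $M_{1,0}$. This settles $m=\tau(a,b)-1$. The smaller values of $m$ follow, since $s_{m+1}$ is a consequence of $s_m$.
\end{proof}

In Lemma \ref{add}, one extra row and column accounts for two variables. We now show that it accounts for three, except when the polynomial is standard.

\begin{prop}\label{three}
If $a\ge1$ and $a+b\ge2$, then
$$d(a,b)\ge\min\{\tau(a,b),\ d(a-1,b)+3\}.$$
\end{prop}

\begin{proof}
Let $f\ne0$ be multilinear of degree $m$ less than this minimum. If $f$ is a multiple of $s_m$, apply Lemma \ref{std}. Otherwise there are variables $x,y$ and words $u,v$ such that the coefficients of $uxyv$ and $uyxv$ in $f$ have nonzero sum. If $m=2$, then $f(1,1)\ne0$. So assume $m\ge3$. Let $A=M_{a-1,b}$ be the corner of $M_{a,b}$ obtained by omitting one even index, which we call $0$.

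Suppose first that $u$ ends in a variable $x'$ and $v$ begins with a variable $y'$. Define a multilinear polynomial $g$ in a new variable $z$ and the remaining $m-4$ variables as follows. The coefficient of a word $u_1zv_1$ in $g$ is the sum of the coefficients of $u_1x'xyy'v_1$ and $u_1x'yxy'v_1$ in $f$. Then $g\ne0$ and $\deg g=m-3<d(A)$.

So $g$ has a nonzero value in $A$ at which $z=\xi e_{ij}$ for a Grassmann monomial $\xi$. After multiplying $\xi$ by two new generators, we can write $\xi=\xi'\xi''$ with $\xi'e_{i0},\xi''e_{0j}\in M_{a,b}$. Put
$$x'=\xi'e_{i0},\qquad x=y=e_{00},\qquad y'=\xi''e_{0j},$$
and keep the values of the other variables. A monomial of $f$ can contribute to the corner $A$ only if it contains $x'xyy'$ or $x'yxy'$. Thus the component of the value of $f$ in $A$ is the chosen nonzero value of $g$.

Suppose next that $u$ is empty and $v$ begins with $y'$. Define $g$ in the remaining $m-3$ variables by taking, as the coefficient of $v_1$, the sum of the coefficients of $xyy'v_1$ and $yxy'v_1$ in $f$. Again $g$ has a nonzero value $X\in A$. Choose a nonzero row $j$ of $X$, and put $x=y=e_{00}$ and $y'=\xi e_{0j}$, where $\xi$ is $1$ or a new generator according to parity. Then $f$ takes the value $\xi e_{0j}X\ne0$. The case where $v$ is empty is symmetric.
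\end{proof}

For $k\ge1$, define the {\it shortfall}
$$\Delta(k)=2pk-d(k,k).$$
It is positive by Proposition \ref{upper}(2), and subadditive by Lemma \ref{add}.

\begin{cor}\label{offdiag}
For $a\ge b\ge1$, we have
$$d(a,b)\ge\tau(a,b)-\max\{0,\ \Delta(b)-(a-b)\}.$$
\end{cor}

\begin{proof}
For $a>b$ we have $\tau(a-1,b)+3>\tau(a,b)$. So Proposition \ref{three} and induction on $a$ give
$$d(a,b)\ge\min\{\tau(a,b),\ d(b,b)+3(a-b)\}.$$
The second term equals $\tau(a,b)-\Delta(b)+(a-b)$.
\end{proof}

\section{Weights of irreducible polynomial $GL(n|n)$-supermodules}

Fix $k\ge1$ and let $n=5(k+p)$. This choice only ensures that all the lattice points used below lie inside the square $[0,n]^2$. Let $L$ be a composition factor of the $GL(n|n)$-supermodule $(F^{n|n})^{\otimes r}$. Its weights
$$\mu=(\mu_1,\dots,\mu_n\,|\,\mu'_1,\dots,\mu'_n)$$
have nonnegative entries with sum $r$, and they are permuted by $\fS_n\times\fS_n$. Define
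$$S(x,y)=\min_\mu\big(r-\mu_1-\cdots-\mu_x-\mu'_1-\cdots-\mu'_y\big),$$
where $\mu$ runs over the weights of $L$. Then $S(0,0)=r$. Moreover, $S(x,y)=0$ if and only if $L$ has a weight supported on the first $x$ even and the first $y$ odd coordinates. We shall use the nonnegative differences
\begin{align*}
\alpha(x,y)&=S(x,y)-S(x+1,y),\\
\beta(x,y)&=S(x,y)-S(x,y+1),\\
H(x,y)&=S(x,y)-S(x+1,y+1)=\alpha(x,y)+\beta(x+1,y).
\end{align*}

A lattice path from $(0,0)$ to $(n,n)$ shuffles the even and odd coordinates into a total order, and so determines a Borel subgroup. We need the following two facts from Brundan and Kujawa \cite[Lemmas 4.1 and 4.2]{BKj}. The second is Serganova's rule for odd reflections.
\begin{itemize}
\item[(W1)] For each such order, $L$ has a highest weight $\lambda$, and every weight of $L$ is obtained from $\lambda$ by subtracting positive roots.
\item[(W2)] Suppose that the even coordinate $i$ immediately precedes the odd coordinate $j$, and interchange them in the order. If $p\mid\lambda_i+\lambda'_j$, the highest weight is unchanged. Otherwise $\lambda_i$ decreases by $1$ and $\lambda'_j$ increases by $1$.
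\end{itemize}

\begin{lem}\label{diff}
The following hold.
\begin{enumerate}
\item The common value of $\alpha(x,y)-\alpha(x,y+1)$ and $\beta(x,y)-\beta(x+1,y)$ is $0$ if $p\mid H(x,y)$, and is $1$ otherwise.
\item The functions $\alpha,\beta,H$ are weakly decreasing in both variables.
\item If $p\nmid H(x,y)$, then $H(x+1,y+1)<H(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
By (W1), the highest weight attached to a path attains the minimum defining $S$ at every point of that path. Its entries are therefore the values of $\alpha$ on the horizontal steps and of $\beta$ on the vertical steps. Applying (W2) to the two ways around a unit square gives (1).

Take a path through $(x,y)$, $(x+1,y)$ and $(x+2,y)$. Interchanging the even entries $x+1$ and $x+2$ of its highest weight gives another weight of $L$. Hence $\alpha(x+1,y)\le\alpha(x,y)$. Similarly $\beta(x,y+1)\le\beta(x,y)$. Together with (1), this proves (2).

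Finally, if $p\nmid H(x,y)$, then
$$H(x+1,y+1)\le\alpha(x,y+1)+\beta(x+1,y)=H(x,y)-1.\qedhere$$
\end{proof}

The next result is the key step. It trades odd coordinates for even ones, or conversely, while lowering their total number.

\begin{prop}\label{trade}
Suppose that $S(k,k)=0$ and that $t=\lfloor r/2p\rfloor+p-1$ is less than $k$. Put
$$w=k-t,\qquad x_0=t+\lfloor pw/q\rfloor+p-1,\qquad y_0=t+p-1.$$
Then $S(x_0,y_0)=0$ or $S(y_0,x_0)=0$.
\end{prop}

\begin{proof}
The function $S$ vanishes once both arguments are at least $k$. So $S(x,y)$ is the sum of the values of $H$ along the diagonal starting at $(x,y)$. By Lemma \ref{diff}(2) and (3), these values decrease strictly while they lie strictly between $0$ and $p$, and they remain $0$ after reaching $0$. Therefore
\begin{equation}\label{finish}
H(x,y)<p\quad\Longrightarrow\quad S(x+p-1,\,y+p-1)=0.
\end{equation}

We claim that $H(t,t)\le p$. Otherwise all of $H(0,0),\dots,H(t,t)$ exceed $p$. By Lemma \ref{diff}(3), each of the $p-1$ integers strictly between $p$ and $2p$ occurs at most once among them. Hence at least $t-p+2$ of them are at least $2p$, and
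$$r=S(0,0)\ge2p(t-p+2)=2p\big(\lfloor r/2p\rfloor+1\big)>r.$$
This contradiction proves the claim. Summing $H$ from $(t,t)$ to $(k,k)$ now gives
\begin{equation}\label{rest}
S(t,t)\le pw.
\end{equation}

If $H(t,t)<p$, the proposition follows from \eqref{finish}. Assume that $H(t,t)=p$. By Lemma \ref{diff}(1), $\alpha(t,t)+\beta(t,t)=p$. Since $p$ is odd, one of the two summands is at least $q$. By symmetry, suppose that $\alpha(t,t)\ge q$.

Move to the right from $(t,t)$. As long as $H(t+i,t)=p$, Lemma \ref{diff}(1) gives
$$\beta(t+i+1,t)=\beta(t+i,t)=\cdots=\beta(t,t),$$
and hence $\alpha(t+i,t)=p-\beta(t,t)\ge q$. So each such step lowers $S$ by at least $q$. By \eqref{rest}, there are at most $\lfloor pw/q\rfloor$ such steps. As $H$ is weakly decreasing, we get $H(t+j,t)<p$ for some $j\le\lfloor pw/q\rfloor$. Now \eqref{finish} yields $S(x_0,y_0)=0$.
\end{proof}

\section{The least degree for $M_{a,b}$}

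Let $\kappa=2-1/q=2p/(p+1)$. Then $\frac32\le\kappa<2$ and $\kappa=2^\theta$.

\begin{prop}\label{double}
For every $k\ge1$, there is a $k'$ with $1\le k'\le2k+2p$ such that
$$d(k',k')\ge2d(k,k)\quad\text{and}\quad\Delta(k')\le\kappa\Delta(k)+4p^2.$$
\end{prop}

\begin{proof}
Put $r=d(k,k)$ and $t=\lfloor r/2p\rfloor+p-1$. Note that
\begin{equation}\label{w}
k-t\ge\frac{\Delta(k)}{2p}-(p-1).
\end{equation}
If $t\ge k$, then $\Delta(k)\le2p(p-1)$, and $k'=2k$ works by Lemma \ref{add}. Assume that $t<k$, and define $w,x_0,y_0$ as in Proposition \ref{trade}. We show that
\begin{equation}\label{unbal}
d(x_0,y_0)\ge r.
\end{equation}

Let $f\ne0$ be multilinear of degree $r-1$. With $n$ as in \S5, consider the $GL(n|n)$-submodule
$$M=\hat f\,(F^{n|n})^{\otimes r}.$$
The operator $\hat f$ preserves weight spaces. So by Lemma \ref{dict}, $f$ fails to be an identity of $M_{x,y}$ exactly when $M$ has a weight supported on the first $x$ even and the first $y$ odd coordinates.

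This holds for $(x,y)=(k,k)$, because $\deg f<d(k,k)$. Hence some composition factor $L$ of $M$ has $S(k,k)=0$. By Proposition \ref{trade}, $f$ is not an identity of one of $M_{x_0,y_0}$ and $M_{y_0,x_0}$. These two algebras are isomorphic. Thus $M_{x_0,y_0}$ has no identity of degree $r-1$, and so none of smaller degree. This proves \eqref{unbal}.

Put $k'=x_0+y_0$. By Lemma \ref{add},
$$d(k',k')\ge d(x_0,y_0)+d(y_0,x_0)\ge2r.$$
Since $2-p/q=1/q$, we also have
$$k'\le2t+\frac{pw}q+2(p-1)=2k-\frac wq+2(p-1).$$
Using \eqref{w}, we conclude that
\begin{align*}
\Delta(k')&\le2\Delta(k)-\frac{2pw}q+4p(p-1)\\
&\le\kappa\Delta(k)+\frac{2p(p-1)}q+4p(p-1)\le\kappa\Delta(k)+4p^2.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{diag}
For all $k\ge1$, we have $\Delta(k)\le144p^4k^\theta$.
\end{cor}

\begin{proof}
Define $k_0=1$ and $k_{j+1}=k_j'$. Since $\kappa\ge3/2$, Proposition \ref{double} gives
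$$\Delta(k_{j+1})+8p^2\le\kappa\big(\Delta(k_j)+8p^2\big).$$
As $\Delta(1)\le p^2$, it follows that $\Delta(k_j)\le9p^2\kappa^j$. Moreover,
$$2pk_j\ge d(k_j,k_j)\ge2^j,\qquad k_{j+1}\le(2p+2)k_j.$$

Write $k$ as a sum of terms $k_j$ as follows. From a positive remainder $m$, subtract $k_j$ for the largest $j$ with $k_j\le m$. The indices used are weakly decreasing and satisfy $2^j\le2pk$. Each is used at most $2p+2$ times, because $m<k_{j+1}$. Since $\Delta$ is subadditive and $\kappa/(\kappa-1)\le3$, we obtain
$$\Delta(k)\le9p^2(2p+2)\sum_{2^j\le2pk}\kappa^j\le27p^2(2p+2)(2pk)^\theta\le144p^4k^\theta.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The upper bound and part (3) are Proposition \ref{upper}(1) and (2). The lower bound and part (2) follow from Corollaries \ref{offdiag} and \ref{diag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} for $M_{a,b}$]
Let $p=3$. We show by induction on $b\ge1$ that
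$$d(b,b-1)\ge6b-4,\qquad d(b,b)\ge6b-1.$$
The first inequality for $b=1$ reads $d(1,0)\ge2$, which is clear. By Proposition \ref{three} and the symmetry $d(a,b)=d(b,a)$,
\begin{align*}
d(b,b)&\ge\min\{6b,\ d(b,b-1)+3\},\\
d(b+1,b)&\ge\min\{6b+2,\ d(b,b)+3\}.
\end{align*}
This completes the induction. With Proposition \ref{upper}(2), we get $\Delta(b)=1$. For $a>b$, Corollary \ref{offdiag} and Proposition \ref{upper}(1) then give $d(a,b)=2a+4b$.
\end{proof}

\begin{rem}
The ideal $I_r(b,b)$ is nonzero for $r=pb+1$, by Lemma \ref{incl}. Corollary \ref{diag} says that it contains no nonzero element supported on $r$-cycles until $r$ is asymptotically twice as large. In characteristic $0$, Samoilov's conjecture predicts the same ratio. Our method does not reach that case: there the degrees grow quadratically, and Lemma \ref{add} loses too much.
\end{rem}

\section{The least degree for $M_n(E)$}

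Let $V=F^{N|N}$, with even basis $v_1,\dots,v_N$ and odd basis $v_{-1},\dots,v_{-N}$. Define the odd operator $J$ by $Jv_i=v_{-i}$ and $Jv_{-i}=-v_i$ for $i>0$. Let $c_i$ denote $J$ acting, with the usual sign, in the $i$th factor of $V^{\otimes r}$. Together with $\fS_r$, these operators give the action of the Sergeev superalgebra, which supercommutes with the queer Lie superalgebra $\mathfrak q(N)$; see \cite{Se} and \cite[\S2]{DW}.

For homogeneous $X\in\End V$ of parity $|X|$, put $\gamma(X)=(-1)^{|X|}JXJ^{-1}$. Then $\gamma$ is an automorphism of order two with fixed subalgebra $Q_N$, and $\str\circ\gamma=-\str$. Let $\gamma_i$ be $\gamma$ acting in the $i$th factor of $\End(V)^{\otimes r}$. On even elements, $\gamma_i$ is conjugation by $c_i$. For a multilinear $f$ of degree $m=r-1$, set
$$z_f=(1-\gamma_1)\cdots(1-\gamma_m)\hat f.$$
This is an even element of the Sergeev superalgebra, given by a formula independent of $N$.

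\begin{lem}\label{qdict}
The polynomial $f$ is an identity of $M_N(E)$ if and only if $z_f$ acts as zero on $V^{\otimes r}$.
\end{lem}

\begin{proof}
Each $\gamma_i$ is an involutive automorphism which changes the sign of the supertrace. Hence
$$\langle z_f,z\rangle=\langle\hat f,(1+\gamma_1)\cdots(1+\gamma_m)z\rangle$$
for all $z\in\End(V)^{\otimes r}$. The image of $(1+\gamma_1)\cdots(1+\gamma_m)$ is $Q_N^{\otimes m}\otimes\End V$. Now apply Lemma \ref{dict}.
\end{proof}

The following argument is the one behind the appearance of $p$-strict partitions in the theory of the modular queer Schur superalgebra, due to Brundan and Kleshchev \cite{BK}.

\begin{proof}[Proof of Theorem \ref{B}]
The upper bound is Proposition \ref{upper}(3). For the lower bound, let $f$ be a nonzero multilinear identity of $M_n(E)$ of degree $r-1$, and take $N=\max(r,n)$. Substituting $e_{12},e_{23},\dots,e_{r-1,r}$ in a suitable order shows that $f$ is not an identity of $M_N(E)$. By Lemma \ref{qdict}, $M=z_fV^{\otimes r}$ is a nonzero $\mathfrak q(N)$-submodule.

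Give a basis tensor the weight $\mu\in\mathbb Z^N$, where $\mu_i$ counts the factors equal to $v_{\pm i}$. The operator $z_f$ preserves the weight spaces and commutes with the permutation matrices of $GL_N$. Let $\lambda$ be the lexicographically largest weight of $M$. It is a partition of $r$. It has more than $n$ parts, for otherwise $z_f$ would act nontrivially on $(F^{n|n})^{\otimes r}$.

Suppose that $\lambda_i=\lambda_{i+1}$, and let $\alpha_i$ be the corresponding simple root. Then $\lambda+\alpha_i$ is not a weight of $M$. Neither is $\lambda-\alpha_i$, which is obtained from it by a transposition. So the odd root vectors $e_{\bar i}$ and $f_{\bar i}$ both kill $M_\lambda$. The relation
$$[e_{\bar i},f_{\bar i}]=h_i+h_{i+1}$$
of $\mathfrak q(N)$, which is part of (QS4) in \cite{DW}, gives $2\lambda_i=0$ in $F$.

Thus the nonzero parts of $\lambda$ smaller than $p$ are distinct. Since $\lambda$ has at least $n+1$ parts,
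$$r\ge p(n+1)-\sum_{j=1}^{p-1}(p-j)=pn-\tfrac12p(p-3).$$
As $\deg f=r-1$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} for $M_n(E)$]
If $\zeta xy+\zeta'yx$ is an identity of $E$, then evaluating at $(1,1)$ and at two distinct generators gives $\zeta+\zeta'=\zeta-\zeta'=0$. Hence $d(E)\ge3$, and Lemma \ref{add} gives $d(M_n(E))\ge3n$. For $p=3$, this agrees with the upper bound of Proposition \ref{upper}(3).
\end{proof}

\end{document}
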